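\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\newcommand{\matH}{\mathbb{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\dive}{div}

\title{Triangulations, minimal relative handlebodies,\\
and the divergence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Costantino, Frigerio, Martelli and Petronio proved that triangulations with $n$
tetrahedra correspond bijectively to the hyperbolic relative handlebodies of genus
$n+1$ having least complexity, and that these are also the ones having least volume.

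We give a short self-contained proof, which does not appeal to Mostow rigidity, to
Kojima's canonical decomposition, or to Miyamoto's volume theorem. It rests on two
observations:
\begin{itemize}
\item The tetrahedra can be read off as the complete subgraphs on four vertices of a
graph defined by the topology of the relative handlebody;
\item The sharp volume bound follows from one application of the divergence theorem
on the boundary surface.
\end{itemize}
\end{abstract}

\section*{Introduction}
In this paper a \emph{triangulation} is a finite set of tetrahedra whose faces are
matched in pairs by simplicial maps. The glued space must be connected, but it need
not be a manifold. We write $\calT_n$ for the set of triangulations with
$n\geqslant1$ tetrahedra, up to combinatorial equivalence. A \emph{hyperbolic}
3-manifold is always complete, of finite volume, and with totally geodesic boundary.
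Orientability is never assumed.

Our aim is to give an elementary proof of the main theorem of Costantino, Frigerio,
Martelli and Petronio~\cite[Theorem~0.1]{CFMP}. We first recall its statement, and
then compare the two proofs.

\paragraph{Relative handlebodies}
A \emph{relative handlebody} is a pair $(H,\Gamma)$, considered up to homeomorphism,
where $H$ is a handlebody and $\Gamma\subset\partial H$ is a finite union of disjoint
simple loops. It is \emph{hyperbolic} if $H\setminus\Gamma$ carries a hyperbolic
metric in which the end at each loop is a cusp. The cross-section of such a cusp is a
\emph{strip}, that is, an annulus or a M\"obius band. Cutting off the cusps gives back
$H$, with $\Gamma$ the union of the cores of the strips.

Consider all the systems of disjoint properly embedded discs in $H$ whose boundaries
divide $\partial H$ into pairs of pants. The \emph{complexity} $c(\Gamma)$ is the least
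number of points in which such a system meets $\Gamma$.

\paragraph{From triangulations to relative handlebodies}
Given $T\in\calT_n$, glue its tetrahedra, truncate the vertices, and drill out the
edges. What is left is a handlebody $H$, and each edge leaves a strip on $\partial H$.
Let $\Gamma$ consist of the cores of these strips, and put $N(T)=(H,\Gamma)$. The same
symbol will stand for $H\setminus\Gamma$. Let $\calH_n=N(\calT_n)$, and let
$v_O\approx3.66386$ be the volume of the regular ideal octahedron $O\subset\matH^3$.

\begin{teo}[\cite{CFMP}]\label{main:teo}
The members of $\calH_n$ are hyperbolic of genus $n+1$, and $N:\calT_n\to\calH_n$ is a
bijection. Every hyperbolic relative handlebody $(H,\Gamma)$ of genus $n+1$ satisfies:
\begin{itemize}
\item $c(\Gamma)\geqslant10n$, with equality if and only if $(H,\Gamma)\in\calH_n$;
\item $\vol(H\setminus\Gamma)\geqslant n\,v_O$, with equality if and only if
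$(H,\Gamma)\in\calH_n$.
\end{itemize}
\end{teo}

The metric on $N(T)$ will be the one obtained by gluing $n$ copies of $O$. We prove the
lower bounds for an arbitrary hyperbolic metric, so the uniqueness of the metric plays
no part in the argument.

In~\cite{CFMP} the injectivity of $N$ comes from Mostow rigidity, after the octahedra
have been identified with Kojima's canonical decomposition~\cite{Kojima}. We replace
this by a few lines of combinatorics, based on the familiar fact that a stacked complex
is determined by its graph (see~\cite{BaDa} for such complexes). The graph in question
is the tangency graph of an Apollonian circle packing. Rigidity results of a similar
flavour can be found in~\cite{CaMa,LLMM}.

The octahedral metric and the parity count leading to $10n$ are taken from~\cite{CFMP}.
For the complexity we argue in the universal cover rather than in the double, and we
supply a proof of the equality case, whose last step is left to the reader there.

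\paragraph{Hyperbolic volume}
The deepest assertion of Theorem~\ref{main:teo} is the last one. In~\cite{CFMP} it is
obtained by quoting the following result, which we will prove from scratch.

\begin{teo}[Miyamoto~\cite{Miy}]\label{volume:teo}
Let $V$ be a connected hyperbolic $3$-manifold with non-empty boundary whose cusps, if
any, are based on strips. Then
$$\vol(V)\geqslant\frac{v_O}{4\pi}\,\area(\partial V),$$
with equality if and only if $V$ is isometric to some $N(T)$.
\end{teo}

Miyamoto's work is more general than this statement, and it covers all dimensions. It
adapts B\"or\"oczky's bound for ball packings~\cite{Bor}, in which Voronoi cells are
dissected and the pieces are compared with those of a regular model. It is still the
reference used for Theorem~\ref{volume:teo}, see for instance~\cite{AST,DoVP}, and we
know of no other proof.

Like these authors and Kojima, we assign each point to its nearest boundary plane, and
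our Lemma~\ref{equi:lem} is the analogue for planes of the inequality of
Blichfeldt~\cite{Bli} on which Rogers' packing bound~\cite{Rog} is based. What we
believe to be new is identity~(\ref{identity:eq}). It writes the excess of volume as a
sum of non-negative terms, and it reduces the comparison with the model to the
monotonicity of functions of one variable. No dissection, volume formula or numerical
estimate is needed.

Section~\ref{tria:section} contains the topological part of the proof, and
Section~\ref{vol:section} deals with volume. Besides basic hyperbolic geometry and
surface topology, we only use the irreducibility of handlebodies and the divergence
theorem. The further results of~\cite{CFMP}, on isotopies, doubles and Dehn fillings,
are not discussed here.

\section{Triangulations and relative handlebodies}\label{tria:section}
This section proves all of Theorem~\ref{main:teo} except the assertion on volume.

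\paragraph{Blocks}
After truncating and drilling, each tetrahedron of $T$ has become a ball, which we call
a \emph{block}. Its boundary carries four disjoint discs, left over from the faces, and
six arcs of $\Gamma$, one for each edge. The arcs join the discs in the pattern of the
complete graph $K_4$. The rest of the boundary consists of four regions, one for each
vertex.

We get $N(T)$ by gluing $n$ blocks along $2n$ pairs of discs, so its genus is $n+1$.
Each disc has three marked boundary points, the ends of the arcs. Up to isotopy, a
gluing of two discs is determined by the bijection between their marked points, and
each of the six bijections is induced by a simplicial pairing. Hence every connected
gluing of $n$ blocks which pairs off the discs and matches the marked points belongs to
$\calH_n$.

\paragraph{Hyperbolic structure}
Shrinking each arc to a point turns a block into an octahedron. So we can identify a
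block minus its arcs with $O$. We call the faces of $O$ \emph{white} if they come from
the discs and \emph{black} if they come from the regions. Each gluing is realized by an
isometry between white faces.

Along every edge of $O$ a white face meets a black one at a right angle. After gluing,
these angles add up in pairs to $\pi$, so the black faces form a totally geodesic
boundary. Take small horoballs at the vertices of $O$ which are permuted by its
symmetries. The gluings are restrictions of symmetries, so they match the horoballs,
whose square cross-sections then assemble into strips. The ends of $N(T)$ are therefore
cusps, and the metric is complete. Thus $N(T)$ is hyperbolic, with
\begin{equation}\label{model:eq}
\vol(N(T))=n\,v_O,\qquad\area(\partial N(T))=4\pi n.
\end{equation}

\paragraph{Recovering the triangulation}
For a relative handlebody $(H,\Gamma)$, let $\widetilde H$ be the universal cover of
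$H$ and $\widetilde\Gamma$ the preimage of $\Gamma$. We define a graph $G$ whose
vertices are the components of $\partial\widetilde H\setminus\widetilde\Gamma$, two of
them being adjacent when they lie on the two sides of a component of
$\widetilde\Gamma$. This graph, with the action of the deck group, depends only on the
homeomorphism type of $(H,\Gamma)$.

\begin{prop}\label{inj:prop}
The relative handlebody $N(T)$ determines $T$.
\end{prop}

\begin{proof}
The blocks of $\widetilde H$ are glued in the pattern of a 4-valent tree. Gluing
tetrahedra in the same way we get a complex $\widetilde T$, whose quotient by the deck
group is $T$. The regions and arcs of the blocks are matched across the discs exactly
as the vertices and edges of the tetrahedra are matched across the faces. So $G$ is the
1-skeleton of $\widetilde T$.

We can build $\widetilde T$ from one tetrahedron by attaching the others one at a time,
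each along a single face. Every step creates one vertex and three edges, which join it
to the vertices of that face. In particular $\widetilde T$ is a simplicial complex. Now
take four pairwise adjacent vertices, other than the initial four. The youngest of them
has only three older neighbours, and it spans a tetrahedron with them. Therefore the
tetrahedra of $\widetilde T$ are precisely the quadruples of pairwise adjacent vertices
of $G$. So $G$ and the action on it determine $\widetilde T$ and the action on it,
whence $T$.
\end{proof}

\paragraph{Complexity}
We recall that the universal cover of a hyperbolic manifold with boundary is a convex
subset of $\matH^3$, bounded by a locally finite family of disjoint planes. A lift of a
cusp based on a strip is the part of a horoball lying between two of these planes,
which are tangent at its centre. Distinct lifts have distinct centres.

\begin{lemma}\label{three:lem}
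Let $(H,\Gamma)$ be hyperbolic, and let $\alpha\subset\partial H$ be a loop transverse
to $\Gamma$ which is null-homotopic in $H$ but not in $\partial H$. Then $\alpha$
crosses $\Gamma$ at least three times.
\end{lemma}

\begin{proof}
The components of $\partial\widetilde H\setminus\widetilde\Gamma$ are the boundary
planes. Each component of $\widetilde\Gamma$ is a line with two distinct planes on its
sides. Two planes share at most one such line, because they have at most one common
point at infinity. Now $\alpha$ lifts to a loop in $\partial\widetilde H$. If this loop
had at most two crossings, it would lie in one plane, or in the union of two planes and
the line between them. Both sets are simply connected, so $\alpha$ would be
null-homotopic in $\partial H$.
\end{proof}

\begin{prop}\label{compl:prop}
If $(H,\Gamma)$ is hyperbolic of genus $n+1$ then $c(\Gamma)\geqslant10n$, with
equality if and only if $(H,\Gamma)\in\calH_n$.
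\end{prop}

\begin{proof}
Take a system of discs, transverse to $\Gamma$, which realizes $c(\Gamma)$. It divides
$\partial H$ into $2n$ pairs of pants. The boundary of each of them meets $\Gamma$ an
even number of times, and at least $9$ times by Lemma~\ref{three:lem}, so at least $10$
times. Summing over the pants counts every intersection twice, and gives
$c(\Gamma)\geqslant10n$.

In $N(T)$ take the $2n$ gluing discs, and add in each block a disc which separates two
of its gluing discs from the other two and meets four of its arcs once. This system
meets $\Gamma$ in $3\cdot2n+4\cdot n=10n$ points.

Conversely, suppose $c(\Gamma)=10n$. Then the boundary curves of each pair of pants
meet $\Gamma$ in $3$, $3$ and $4$ points. So the discs with $4$ points match the pants
in pairs. Discard these discs. The others cut $\partial H$ into $n$ four-holed spheres
and hence, $H$ being irreducible, they cut $H$ into $n$ balls. No loop of $\Gamma$ lies
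on one ball, since its lifts are lines. On the boundary of each ball we thus see a
trivalent graph, with four discs as vertices and arcs of $\Gamma$ as edges.

Assume this graph has a cycle of length $k\leqslant2$. The two boundary curves of a
thin annular neighbourhood of the cycle meet $\Gamma$ in $k$ points altogether. One of
them separates the discs of the cycle from some other disc. It is then homotopically
non-trivial in the four-holed sphere, hence in $\partial H$, but it is trivial in the
ball. This contradicts Lemma~\ref{three:lem}. So the graph has no loops or multiple
edges, and it is $K_4$. As $K_4$ embeds in the sphere in only one way up to
homeomorphism, each ball is a block, and $(H,\Gamma)\in\calH_n$.
\end{proof}

\section{Hyperbolic volume}\label{vol:section}
Throughout this section $V$ is as in Theorem~\ref{volume:teo}, and $S=\partial V$. We
first express $\vol(V)$ as an integral over $S$, in terms of a piecewise linear
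function $u$. The divergence theorem then moves this integral to the edges along which
$u$ is bent, where it is easy to estimate.

\paragraph{Boundary planes}
We use the hyperboloid model, in which points of $\matH^3$ satisfy $\scal pp=-1$. Let
$\Pi_i$ be the boundary planes of the universal cover $\widetilde V\subset\matH^3$, and
let $w_i$ be their inward unit normals. Then $\scal p{w_i}$ is the hyperbolic sine of
the signed distance from $p$ to $\Pi_i$, and $\widetilde V$ is the set where all these
products are non-negative. For $i\ne j$ we have
$$\scal{w_i}{w_j}=-\cosh d(\Pi_i,\Pi_j)\leqslant-1.$$
Equality means that the planes are \emph{tangent}, at the point at infinity represented
by the null vector $-(w_i+w_j)$.

\begin{lemma}\label{equi:lem}
If $p\in\matH^3$ and $\scal p{w_i}=\sinh t$ for $k$ distinct indices $i$, then
$\sinh^2t\geqslant(k-2)/k$. In case of equality the $k$ planes are pairwise tangent.
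\end{lemma}

\begin{proof}
The sum $w$ of the $k$ vectors $w_i+(\sinh t)\,p$ is orthogonal to $p$, so
$$0\leqslant\scal ww=\sum_{i,j}\scal{w_i}{w_j}+k^2\sinh^2t
\leqslant k-k(k-1)+k^2\sinh^2t.$$
Both assertions follow.
\end{proof}

Define $r$ by $\sinh r=1/\sqrt2$, that is, $\tanh r=1/\sqrt3$. For $t>0$ the lemma
gives $\tanh t\geqslant1/2$ if $k=3$, it gives $t\geqslant r$ if $k=4$, and $t>r$ if
$k=5$.

\paragraph{The height function}
Fix a boundary plane $\Pi_0$. The point at height $t$ above $x\in\Pi_0$ is
$x_t=(\cosh t)\,x+(\sinh t)\,w_0$. For $i\ne0$ set
$$a_i=-\scal{w_0}{w_i}\geqslant1,\qquad\ell_i(x)=\frac{\scal x{w_i}}{1+a_i}>0.$$
Then
\begin{equation}\label{compare:eq}
\scal{x_t}{w_i}-\scal{x_t}{w_0}=(1+a_i)\,\big(\ell_i(x)-\tanh t\big)\cosh t.
\end{equation}
So the points of $\widetilde V$ having $\Pi_0$ as a nearest boundary plane are the
$x_t$ with
$$0\leqslant\tanh t\leqslant u(x):=\inf_{i\ne0}\ell_i(x).$$
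The distance to the boundary is bounded on $V$, because it tends to $0$ in the cusps.
Hence $\sup u<1$. If $\ell_i(x)=\tanh t$ then $\Pi_i$ is within distance $2t$ of $x$,
so $u$ is locally the minimum of finitely many $\ell_i$.

Doing this for all the boundary planes, we get a function $u:S\to(0,1)$. The regions
just described cover $\widetilde V$ and overlap in a null set, and the volume element
at height $t$ is $\cosh^2t\,dt\,dA$. Therefore
\begin{equation}\label{vol:eq}
2\vol(V)=\int_S\int_0^{\artanh u}2\cosh^2t\,dt\,dA
=\int_S\Big(\artanh u+\frac u{1-u^2}\Big)\,dA.
\end{equation}

Being the restriction of a linear form, $\ell_i$ satisfies $\ell_i''=\ell_i$ along
every geodesic of $\Pi_0$. Splitting $w_i$ into its components along $x$, $w_0$ and
$T_x\Pi_0$, we also find $1=a_i^2+(1+a_i)^2(|\nabla\ell_i|^2-\ell_i^2)$. Thus on
$\Pi_0$ we have
\begin{equation}\label{linear:eq}
\dive\nabla\ell_i=2\ell_i,\qquad
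\ell_i^2-|\nabla\ell_i|^2=\frac{a_i-1}{a_i+1}\geqslant0.
\end{equation}
In particular $\ell_i$ determines $a_i$, and then $w_i$, so the $\ell_i$ are pairwise
distinct.

We call \emph{cells} those sets $\{u=\ell_i\}$ which have non-empty interior. They are
convex polygons and they tile $\Pi_0$. An \emph{edge} is a 1-dimensional intersection
of two cells, and a \emph{vertex} is an end of an edge. We use the same words for the
images in $S$.

\begin{lemma}\label{cells:lem}
Every cell has an edge, every edge is compact, and $S$ contains finitely many edges. On
each edge $u=b\cosh s$ for some $b\geqslant1/2$ and some arclength parameter $s$. At
each vertex $u\geqslant1/\sqrt3$.
\end{lemma}

\begin{proof}
An edge lies on a geodesic $\{\ell_i=\ell_j\}$. By~(\ref{compare:eq}) and
Lemma~\ref{equi:lem} with $k=3$, we have $\ell_i\geqslant1/2$ on the whole of this
geodesic. A solution of $\ell''=\ell$ with this property has the form $b\cosh s$ with
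$b\geqslant1/2$. Since $u<1$, the edge is compact. At a vertex a third function
$\ell_m$ takes the value $u$, and Lemma~\ref{equi:lem} with $k=4$ gives
$u\geqslant1/\sqrt3$.

No cell is the whole of $\Pi_0$, since $\ell_i$ is unbounded. Far out in a cusp, the
minimum defining $u$ is attained only by the plane on the opposite side of the cusp. So
the edges lie in a compact part of $S$, and they are finite in number.
\end{proof}

\paragraph{The estimate along an edge}
Define $\sigma>0$ by $\frac12\cosh\sigma=1/\sqrt3$. For $0<y<1$ put
$$\psi(y)=\frac{\artanh y-\mu}{y}=-\frac\mu y+1+\frac{y^2}3+\frac{y^4}5+\cdots,$$
where the constant $\mu$ is fixed by the condition
\begin{equation}\label{mu:eq}
\int_{-\sigma}^{\sigma}\psi\big(\tfrac12\cosh s\big)\,ds=0.
\end{equation}
Clearly $\mu>0$, so $\psi'>0$, and then~(\ref{mu:eq}) shows that $\psi(y)>0$ for
$y\geqslant1/\sqrt3$. The value of $\mu$ will come out at the end without any
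computation.

\begin{lemma}\label{edge:lem}
For every edge $e$ we have $\int_e\psi(u)\,ds\geqslant0$. Equality holds if and only if
$b=1/2$ and $u=1/\sqrt3$ at both ends of $e$.
\end{lemma}

\begin{proof}
The integrand is positive where $u\geqslant1/\sqrt3$. By Lemma~\ref{cells:lem} the rest
of $e$, if non-empty, is the whole interval $|s|<\tau$, where $b\cosh\tau=1/\sqrt3$ and
$0<\tau\leqslant\sigma$. Its contribution is
$$\tau\int_{-1}^1\psi\left(\frac{\cosh(\tau z)}{\sqrt3\,\cosh\tau}\right)dz.$$
For $|z|<1$ the argument of $\psi$ is strictly decreasing in $\tau$, since its
logarithmic derivative is $z\tanh(\tau z)-\tanh\tau<0$. The integral vanishes for
$\tau=\sigma$ by~(\ref{mu:eq}), so it is positive for $\tau<\sigma$. Hence the total
is non-negative, and it is zero exactly when $\tau=\sigma$ and $e$ is the interval
$|s|\leqslant\sigma$.
\end{proof}

\paragraph{The divergence identity}
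Let us call $V$ \emph{tight} if $u=1/\sqrt3$ at every vertex.

\begin{prop}\label{div:prop}
We have $2\vol(V)\geqslant\mu\area(S)$, with equality if and only if $V$ is tight.
\end{prop}

\begin{proof}
Away from the edges consider the vector field $X=\psi(u)\nabla u$ on $S$.
By~(\ref{linear:eq}) we have $\dive X=2u\psi(u)+\psi'(u)|\nabla u|^2$. Differentiating
the equality $y\artanh y-\mu y=y^2\psi(y)$, we then get
$$\artanh u+\frac u{1-u^2}-\mu=2u\psi(u)+u^2\psi'(u)
=\dive X+\psi'(u)\big(u^2-|\nabla u|^2\big).$$
We integrate this over $S$, cutting off the cusps along short horocycles and applying
the divergence theorem to each cell. Since $|X|\leqslant|\artanh u-\mu|$ is bounded,
the flux through the horocycles tends to $0$ with their length.

Let $e$ be an edge between the cells of $\ell_i$ and $\ell_j$, and let $\nu$ be its
unit normal pointing into the second cell. The outward fluxes of the two cells across
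$e$ add up to $\int_e\psi(u)\,\partial_\nu(\ell_i-\ell_j)\,ds$. The linear function
$\ell_i-\ell_j$ vanishes on $e$ and is positive inside the second cell. So it is a
positive multiple of the hyperbolic sine of the signed distance from the line of $e$,
and $\partial_\nu(\ell_i-\ell_j)$ is a \emph{constant} $\kappa_e>0$ along $e$.
Recalling~(\ref{vol:eq}), we obtain
\begin{equation}\label{identity:eq}
2\vol(V)-\mu\area(S)=\sum_e\kappa_e\int_e\psi(u)\,ds
+\int_S\psi'(u)\big(u^2-|\nabla u|^2\big)\,dA.
\end{equation}
All the terms on the right are non-negative, by Lemma~\ref{edge:lem}
and~(\ref{linear:eq}). If they vanish then $V$ is tight, again by Lemma~\ref{edge:lem}.

Conversely, let $V$ be tight. For each vertex $x$, the planes nearest to $x_r$ are
pairwise tangent by Lemma~\ref{equi:lem}. Every cell has a vertex, so $a_i=1$ on every
cell, and the last integral in~(\ref{identity:eq}) vanishes. Likewise, the three planes
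$\Pi_0,\Pi_i,\Pi_j$ which define an edge are pairwise tangent. Then
$-(w_0+w_i+w_j)/\sqrt3$ is a point of $\matH^3$ having product $1/\sqrt3$ with each of
$w_0,w_i,w_j$. By~(\ref{compare:eq}) we have $\ell_i=\ell_j=1/2$ at its projection to
$\Pi_0$. So $b=1/2$, and the integral over the edge vanishes too.
\end{proof}

\paragraph{The equality case}
It remains to recognize the tight manifolds. We use the classical description of four
mutually tangent circles by their Gram matrix (compare~\cite{LMW}).

\begin{lemma}\label{octa:lem}
Four pairwise tangent boundary planes contain the black faces of a copy of $O$, which
is spanned by their six tangency points and lies in $\widetilde V$. Its centre is the
only point of $\widetilde V$ at distance $r$ from all four planes. Each of its other
points is at distance less than $r$ from one of them.
\end{lemma}

\begin{proof}
The Gram matrix of the normals $w_1,\ldots,w_4$ has entries $1$ on the diagonal and
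$-1$ elsewhere. It is invertible, so the normals form a basis, and the configuration is
unique up to isometry. The planes of the black faces of $O$ form such a configuration.
This and the convexity of $\widetilde V$ give the first assertion. The centre is
$-(w_1+\cdots+w_4)/\sqrt8$. Its product with each $w_i$ is $1/\sqrt2$, and these
products determine it.

The vertices are the $-(w_i+w_j)$, so every point of the octahedron can be written as
$p=-\sum\lambda_iw_i$ with $\lambda_i\geqslant0$. Put $s_i=\scal p{w_i}$ and
$m=\min s_i\geqslant0$. Then $\sum s_i=2\sum\lambda_i$, whence
$$1=-\scal pp=\sum\lambda_is_i\geqslant\frac m2\sum s_i\geqslant2m^2.$$
So $m\leqslant1/\sqrt2=\sinh r$, with equality only if all the $s_i$ equal $1/\sqrt2$.
\end{proof}

\begin{prop}\label{tight:prop}
The manifold $V$ is tight if and only if it is isometric to some $N(T)$.
\end{prop}

\begin{proof}
By Lemma~\ref{octa:lem} every point of $N(T)$ is within distance $r$ of the boundary.
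So $u\leqslant1/\sqrt3$, and $N(T)$ is tight by Lemma~\ref{cells:lem}.

Now let $V$ be tight. Let $P\subset\widetilde V$ be the set of points $x_r$, where $x$
runs over the vertices in all the boundary planes. This set is non-empty and invariant
under the deck group. By Lemma~\ref{equi:lem} each $p\in P$ has exactly four nearest
planes, and they are pairwise tangent. They define an octahedron
$O_p\subset\widetilde V$ with centre $p$.

We claim that the mirror image of $O_p$ in any white face is $O_{p'}$ for some
$p'\in P$. Call the four planes $\Pi_0,\ldots,\Pi_3$, in such a way that the face is
spanned by the tangency points of $\Pi_0,\Pi_1,\Pi_2$. Near the projection $x$ of $p$
to $\Pi_0$ we have $u=\min(\ell_1,\ell_2,\ell_3)$. A rotation of $O_p$ of order three
permutes these three distinct linear functions, so their cells form three equal sectors
at $x$. The edge between the cells of $\ell_1$ and $\ell_2$ is compact, so it has a
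second end $x'\ne x$. The point $p'=x'_r$ of $P$ has $\Pi_0,\Pi_1,\Pi_2$ among its
nearest planes. Hence $O_{p'}$ and $O_p$ are distinct regular ideal octahedra sharing
the given face, and the claim follows.

Let $Y\subset\matH^3$ be the universal cover of any one of the manifolds constructed in
Section~\ref{tria:section}. It is tiled by the octahedra obtained from a single one by
repeated reflections in white faces. Place $Y$ so that one tile is some $O_p$, with the
same colouring. By the claim every tile is of the form $O_{p'}$. So
$Y\subset\widetilde V$, and every boundary plane of $Y$ is a boundary plane of
$\widetilde V$. Therefore $Y=\widetilde V$.

A point of $P$ is at distance $r$ from $\partial\widetilde V$, so by
Lemma~\ref{octa:lem} it is the centre of the tile containing it. The tiles are thus
\emph{all} the $O_p$, and the deck group permutes them. A deck transformation which
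preserves a tile or a face fixes its centre, so it is trivial. Hence $V$ consists of
copies of $O$, finitely many since its volume is finite, with their white faces glued
in pairs. This means that $V$ is some $N(T)$.
\end{proof}

\paragraph{Conclusion}
We can now prove the two statements of the Introduction.

\begin{proof}[Proof of Theorem~\ref{volume:teo}]
By Propositions~\ref{div:prop} and~\ref{tight:prop} we have
$2\vol(V)\geqslant\mu\area(\partial V)$, with equality precisely for the manifolds
$N(T)$. The constant $\mu$ does not depend on $V$. Evaluating the equality on any
$N(T)$ and using~(\ref{model:eq}), we find $\mu=v_O/(2\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:teo}]
In Section~\ref{tria:section} we showed that $N(T)$ is hyperbolic of genus $n+1$.
Propositions~\ref{inj:prop} and~\ref{compl:prop} give the bijection and the assertion
on complexity. If $(H,\Gamma)$ is hyperbolic of genus $n+1$ then
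$\chi(\partial H\setminus\Gamma)=\chi(\partial H)=-2n$, so its geodesic boundary has
area $4\pi n$ by the Gauss--Bonnet formula. Theorem~\ref{volume:teo} now gives
$\vol(H\setminus\Gamma)\geqslant n\,v_O$, with equality exactly when $(H,\Gamma)$ is
some $N(T)$. In that case $T$ has $n$ tetrahedra by~(\ref{model:eq}).
\end{proof}

\end{document}
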